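\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\scrE{\mathscr{E}}
\def\scrL{\mathscr{L}}
\def\scrN{\mathscr{N}}
\def\scrP{\mathscr{P}}
\def\scrQ{\mathscr{Q}}
\def\scrS{\mathscr{S}}
\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
\def\bt{\mathbf{t}}
\def\HH{\operatorname{H}}
\def\Def{\operatorname{Def}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\vol{\operatorname{vol}}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
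\numberwithin{equation}{section}

\title{Instability of local volumes in families of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a normal isolated singularity with smooth miniversal base, such that the $\varepsilon$-multiplicity of the Jacobian module of the fibers is not constant on any nonempty open subset of the base. We also construct a family of isolated singularities, with a relatively very ample line bundle on a projective scheme over it, whose restricted local volume is finite at very general points and infinite on a Zariski dense set. Thus the volume stability hypothesis in Rangachev's approach to equisingularity does not hold in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,0)\subset(\CC^N,0)$ be a normal isolated singularity with local ring $(\calO,\frakm)$, defined by $p$ equations. The columns of the Jacobian matrix generate the \emph{Jacobian module} $J\subset\calO^p$. Writing $J^n$ for the image of $\Sym^nJ$ in $\Sym^n(\calO^p)$, its \emph{$\varepsilon$-multiplicity} is
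\[
\varepsilon(V)\ :=\ \limsup_{n\to\infty}\ \frac{(N-1)!}{n^{N-1}}\,\dim_\CC \HH^0_\frakm\big(\Sym^n(\calO^p)/J^n\big).
\]
Invariants of this kind are used to recognize equisingular families from their fibers, and for that purpose one needs to know how they vary with the fiber. We recall some of what is known:

(a) Teissier \cite{Te} controlled Whitney equisingularity of isolated hypersurface singularities by Hilbert--Samuel multiplicities. Gaffney and Kleiman \cite{GK} treated isolated complete intersections using Buchsbaum--Rim multiplicities. These multiplicities are constant on a dense Zariski open subset of the base.

(b) The $\varepsilon$-multiplicity of Ulrich and Validashti \cite{UV} extends the Buchsbaum--Rim multiplicity to modules of arbitrary colength; its geometric counterpart is Fulger's local volume \cite{Fu}. It can be irrational \cite{CHST}, so it is not governed by a Hilbert polynomial. Its relevance to equisingularity was discovered by Kleiman, Ulrich, and Validashti; see \cite[\S1]{Ra}.

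(c) Rangachev \cite{Ra} obtained numerical criteria for the equisingularity of arbitrary isolated singularities, under a hypothesis that he calls \emph{volume stability}. He verifies it when the generic volume vanishes, as it does for smoothable singularities.

The hypothesis is as follows. Let $\mathcal X\to W$ be a family of affine varieties over an irreducible affine base, and $\Sigma\subset\mathcal X$ a subscheme that is finite over $W$. Let $\mathcal C\to\mathcal X$ be a projective surjective morphism of varieties, and $\scrL$ a relatively very ample line bundle on $\mathcal C$. Set $\mathcal A_n:=\HH^0(\mathcal C,\scrL^n)$ and $r:=\dim\mathcal C-\dim W$. The \emph{restricted local volume} at a closed point $w\in W$ is
\[
\vol_w(\scrL)\ :=\ \limsup_{n\to\infty}\ \frac{r!}{n^r}\,\dim_\CC\big(\HH^1_\Sigma(\mathcal A_n)\otimes_{\calO_W}\kappa(w)\big).
\]
It is \emph{stable} if it is constant on a dense Zariski open subset of $W$. In the applications, $W$ is a component of a miniversal base, $\mathcal C$ is a conormal space, and stability is interpreted as generic constancy of the $\varepsilon$-multiplicities of the Jacobian modules of the fibers; see \cite[\S1]{Ra}. This raises two questions that, as far as we know, have remained open.

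\begin{question}\label{q_epsilon}
Is the $\varepsilon$-multiplicity of the Jacobian module of the fibers constant on a dense Zariski open subset of each component of the miniversal base of an isolated singularity?
\end{question}

\begin{question}\label{q_restricted}
Is the restricted local volume always stable?
\end{question}

Each individual term in the limits above is generically constant, but the open set on which this happens depends on $n$. Our first result answers Question~\ref{q_epsilon} in the negative:

\begin{headthm}\label{thm_A}
There is a normal isolated singularity $(V,0)$ of dimension $11$ with the following properties. The miniversal base $\Def(V)$ is smooth, each fiber $V_b$ has exactly one singular point, and there is a real number $\varepsilon_0$ such that both sets
\[
\{b\mid\varepsilon(V_b)=\varepsilon_0\}\qquad\text{and}\qquad\{b\mid\varepsilon(V_b)>\varepsilon_0\}
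\]
are dense in $\Def(V)$ for the Euclidean topology.
\end{headthm}

Here $\Def(V)$ stands for a sufficiently small representative of the germ. The proof has three ingredients:

(a) Lesieutre \cite{Le} showed that nefness of a real divisor is not an open condition on ten-point blow-ups of $\PP^2$, because of $(-2)$-curves of unbounded degree. In Section~\ref{sect_ten} we give an explicit version of his example, with the points on a cubic. The jumps come from restriction to the cubic and the density of torsion points; compare the use of this device to disprove generic flatness in \cite[\S5]{BCS}.

(b) In Section~\ref{sect_versal} we build a projective variety whose normal bundle detects these jumps, and describe all small deformations of its cone, using Schlessinger's method \cite{Sc}.

(c) In Section~\ref{sect_epsilon} we filter the local cohomology by pole order along an exceptional divisor, as in Fulger's computation for cones \cite{Fu}. Special fibers have sections with poles of higher order than any that occur on a very general fiber.

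Our second result, proved in Section~\ref{sect_restricted}, answers Question~\ref{q_restricted} in the negative:

\begin{headthm}\label{thm_B}
There is a family $\mathcal X\to W$ of normal affine cones with isolated singularities over a smooth irreducible affine variety, with vertex section $\Sigma$, and there are $\mathcal C$ and $\scrL$ as above with $\mathcal C$ smooth over $W$, such that:
\begin{enumerate}[\quad\rm(a)]
\item $\vol_w(\scrL)$ is finite for very general $w\in W$;
\item $\vol_w(\scrL)=\infty$ for $w$ in a Zariski dense subset of $W$.
\end{enumerate}
\end{headthm}

The two theorems concern different invariants: local cohomology is taken after passing to the fiber in Theorem~\ref{thm_A}, and before doing so in Theorem~\ref{thm_B}. The line bundle in Theorem~\ref{thm_B} is not constructed from a Jacobian module. We do not decide whether the \emph{restricted} volume of a Jacobian module is stable over a miniversal base.

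We work over $\CC$. A \emph{very general} point is one outside a countable union of proper Zariski closed subsets. Tangent and normal bundles are denoted $\Theta$ and $\scrN$, and projective bundles parametrize quotients.

\section{Ten points on a cubic}\label{sect_ten}

The purpose of this section is to produce a complete family in which the boundary of the cone of effective divisors moves on a dense set.

\begin{proposition}\label{prop_threefolds}
There exist a smooth irreducible affine variety $T$, a smooth projective family of threefolds $\{Z_t\}_{t\in T}$, line bundles $A$ and $B$ on the total space with $A$ relatively ample, and a real number $x$, such that:
\begin{enumerate}[\quad\rm(a)]
\item For very general $t$, one has $\HH^0(Z_t,\,aB+jA)=0$ for all integers $a,j$ with $j<ax$.
\item The class $B+xA$ is big on $Z_t$ for $t$ in a Euclidean dense subset $T'$ of $T$.
\item For each $t$, one has $\HH^i(Z_t,\calO)=0$ for $i>0$, and the Kodaira--Spencer map to $\HH^1(Z_t,\Theta)$ is surjective.
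\end{enumerate}
\end{proposition}

\begin{proof}
Consider the smooth irreducible variety of tuples $t=(C,P_1,\dots,P_{10})$, where $C\subset\PP^2$ is a smooth cubic and the $P_i$ are distinct points of $C$. We will take $T$ to be an affine open subset of it. Let $S=S_t$ be the blow-up of $\PP^2$ at the $P_i$, with exceptional curves $E_i$ and line class $\ell$. We write $C$ also for the strict transform of the cubic, so that $C\sim-K_S$ and $C^2=-1$. The classes
\[
f_1:=C+E_1,\qquad f_2:=C+E_2,\qquad\rho:=E_3-E_4
\]
are orthogonal to $C$, and satisfy $f_i^2=f_i\cdot\rho=0$, $f_1\cdot f_2=1$, and $\rho^2=-2$. Set
\[
u:=2f_1+f_2\qquad\text{and}\qquad D:=u+\sqrt2\,\rho.
\]
Then $u^2=4$ and $D^2=0$, and both classes lie in the positive cone $\{\xi\mid\xi^2\ge0,\ \xi\cdot\ell\ge0\}$.

\smallskip\noindent
{\sc Step 1:} \emph{For very general $t$, the class $D$ is nef and $2u-C$ is ample.}
For very general $t$, no nonzero element of $\Pic S$ restricts trivially to $C$. Hence every irreducible curve $\Gamma\ne C$ has $\Gamma\cdot C\ge1$. If $\Gamma^2<0$, adjunction forces $\Gamma^2=-1$ and $\Gamma\cdot C=1$, so $(\Gamma+C)^2=0$. Thus $\Gamma$ or $\Gamma+C$ is a nonzero element of the positive cone. As $D\cdot C=u\cdot C=0$, the Hodge index theorem gives $D\cdot\Gamma\ge0$ and $u\cdot\Gamma\ge1$. In particular $D$ is nef.

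The class $2u-C$ has square $15$ and lies in the positive cone, so it is positive on curves of nonnegative square. It has degree $1$ on $C$, and degree at least $1$ on each $(-1)$-curve. It is therefore ample by Nakai's criterion.

\smallskip\noindent
{\sc Step 2:} \emph{The class $D$ is big for a Euclidean dense set of $t$.}
Let $p/q$ and $p'/q'$ be consecutive convergents of $\sqrt2$, and set
\[
\alpha:=2pp'f_1+2qq'f_2+(pq'+p'q)\rho,\qquad\mu:=2pp'+2qq'.
\]
Then $\alpha\cdot C=0$, $\alpha\cdot\ell=3\mu>0$, and
\[
\alpha^2=-2(pq'-p'q)^2=-2,\qquad\alpha\cdot D=2(p-q\sqrt2)(p'-q'\sqrt2)<0.
\]
Suppose that $\calO_C(\alpha)$ is trivial. By Serre duality, $\HH^2(S,\alpha)=\HH^2(S,\alpha+K_S)=0$. The exact sequence
\[
0\to\calO_S(\alpha+K_S)\to\calO_S(\alpha)\to\calO_C\to0
\]
then gives $h^1(S,\alpha)\ge1$. Since $\chi(S,\alpha)=0$, the class $\alpha$ is effective. For small $\delta>0$, the class $D-\delta\alpha$ lies in the interior of the positive cone, so it is big. Hence $D$ is big.

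The coefficient of $E_{10}$ in $\alpha$ is $-\mu$. For fixed $C,P_1,\dots,P_9$, the points $P_{10}$ for which $\calO_C(\alpha)$ is trivial thus form a coset of the $\mu$-torsion subgroup of $C$. As $\mu\to\infty$, these cosets eventually meet any given nonempty Euclidean open subset of $C$. This proves the density.

\smallskip\noindent
{\sc Step 3:} \emph{Pass to threefolds.}
Let $Z_t$ be the blow-up of $S_t\times\PP^1$ along $C\times\{0\}$; this will force the cubic to survive in every deformation. Let $G$ be the exceptional divisor, and $\Phi$ the class of a fiber of $Z_t\to\PP^1$. Note that $\Phi-G$ is effective. By Step 1 and the openness of ampleness, we can choose an integer $m\ge2$ and a nonempty affine open set $T$ over which
\[
A:=m(2u-C+\Phi)-G
\]
is relatively ample. Set $B:=\rho+C$ and $x:=\sqrt2/(4m)$.

The restriction of $aB+jA$ to a general fiber of $Z_t\to\PP^1$ has intersection number $8m(j-ax)$ with $D$. Hence (a) follows from Step 1. Next,
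\[
B+xA\ =\ \Big(\tfrac1{\sqrt2}D+(m-1)x\,\Phi\Big)+(1-mx)\,C+x\,(\Phi-G).
\]
The last two terms are effective, and the first is big whenever $D$ is big on $S_t$. Hence (b) follows from Step 2.

\smallskip\noindent
{\sc Step 4:} \emph{Prove {\rm(c)}.}
The vanishing holds because $Z_t$ is rational. Recall that if $\sigma\colon X'\to X$ is the blow-up of a smooth variety along a smooth center $\Gamma$ of codimension at least two, then $R\sigma_*\Theta_{X'}=\ker(\Theta_X\to\scrN_\Gamma)$. So every first-order deformation of $X'$ is the blow-up of a first-order deformation of the pair $(X,\Gamma)$.

By the K\"unneth formula, a first-order deformation of $S\times\PP^1$ has the form $S'\times\PP^1$. A deformation of $C\times\{0\}$ inside it maps to a constant $\CC[\epsilon]$-point of $\PP^1$, since $\HH^0(C,\calO)=\CC$. After an automorphism of $\PP^1$, it is therefore $C'\times\{0\}$ for a deformation $C'\subset S'$ of $C$. Finally, $S'$ is the blow-up of $\PP^2$ along deformations of the $P_i$, and $C'$ is anticanonical because $\HH^1(S,\calO)=0$. Thus $C'$ comes from a cubic through the deformed points, and the deformation is induced by a tangent vector to $T$.
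\end{proof}

\section{A versal family of isolated singularities}\label{sect_versal}

We keep the notation of Proposition~\ref{prop_threefolds}. Call a line bundle $L$ on the total space \emph{positive} if
\[
\HH^i(Z_t,L)\ =\ \HH^i(Z_t,\Theta\otimes L)\ =\ 0
\]
for all $t$ and all $i>0$, and \emph{negative} if this holds for all $t$ and all $i<3$.

Fix an integer $e>x$ such that $B+eA$ is relatively ample. Choose first $a_0\gg0$ and then $k_0\gg0$, and set
\[
M':=a_0(B+eA),\qquad H:=k_0A,\qquad M:=4H+M'.
\]
Then $M$ and $H$ are relatively very ample. By relative Serre vanishing and duality, for $a\in\{0,\pm1\}$ and $j\in\ZZ$, the bundle $aM+jH=aM'+(4a+j)H$ is positive, trivial, or negative, according to the sign of $(4a+j,\,a)$ in the lexicographic order. We also have
\begin{equation}\label{eq_tau}
M-\tau H=a_0(B+xA),\qquad\text{where}\quad\tau:=4+a_0(e-x)/k_0>4.
\end{equation}

For $\bt=(t_1,\dots,t_4)\in T^4$, set
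\[
X_1:=Z_{t_1}\times Z_{t_2},\qquad X_2:=Z_{t_3}\times Z_{t_4},\qquad X:=X_1\times X_2.
\]
On each of these, $\calO(1)$ denotes the exterior product of copies of $H$. Let $M_i$ be the line bundle $M\boxtimes M$ on $X_i$, or its pullback to $X$, and put $\scrE:=M_1\oplus M_2$. After shrinking $T$, the bundle $\calO(1)$ embeds all the $X$ in a fixed $\PP^{N-1}$ by complete linear systems. Since $k_0\gg0$, we may assume that each $X$ is projectively normal and is defined by quadrics \cite{Mu}.

\begin{lemma}\label{lem_vanish}
For all $\bt\in T^4$, $j\in\ZZ$, and $1\le i\le5$, the following hold:
\begin{enumerate}[\quad\rm(a)]
\item $\HH^i\big(X,\,M_1^a\otimes M_2^b(j)\big)=0$ for $a,b\in\{0,\pm1\}$.
\item $\HH^i\big(X,\,\Theta_X\otimes\bigwedge^q\scrE^\vee\otimes\calO(j)\big)=0$ unless $q=j=0$.
\item $\HH^0\big(X,\,\scrE(j)\big)=0$ if $j<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the line bundles involved have the form $L_1\boxtimes L_1\boxtimes L_2\boxtimes L_2$, with $L_1$ and $L_2$ each positive, trivial, or negative. If one of them is negative, the K\"unneth formula shows that there is no cohomology in degrees below $6$, with or without the factor $\Theta_X$. This proves (c). Suppose neither is negative. Then the line bundle has no higher cohomology, which proves (a). In the situation of (b) we must then have $j>0$, so $L_1$ and $L_2$ are both positive, and again there is no higher cohomology.
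\end{proof}

Write $\Gamma_*(\mathcal F):=\bigoplus_{j\in\ZZ}\HH^0(X,\mathcal F(j))$, and let $\widehat X:=\Spec\Gamma_*(\calO_X)\subset\AA^N$ be the cone over $X$. Fix an integer $\nu\ge0$. Let $W$ be the set of pairs $w=(\bt,f)$, where
\[
f=f_0+\dots+f_\nu,\qquad f_j\in\HH^0\big(X,\scrE(j)\big),
\]
and the zero scheme $Y\subset X$ of $f_0$ is smooth of codimension two. By Lemma~\ref{lem_vanish}\,(a) and Bertini's theorem, $W$ is a dense open subset of a vector bundle over $T^4$. Note that $Y=Y_1\times Y_2$, where $Y_i\subset X_i$ is a smooth connected divisor in $|M_i|$; in particular $\dim Y=10$.

The element $f$ defines a Koszul complex of finitely generated modules
\begin{equation}\label{eq_koszul}
0\to\Gamma_*\big(\textstyle\bigwedge^2\scrE^\vee\big)\to\Gamma_*(\scrE^\vee)\to\Gamma_*(\calO_X).
\end{equation}
Let $V_w\subset\widehat X$ be the subscheme defined by the image of the last map. That image lies in degrees at least two, so $V_w$ has embedding dimension $N$ at the origin. Fix a point $w_0\in W$ with $f=f_0$, and set $V:=V_{w_0}$.

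\begin{proposition}\label{prop_versal}
The scheme $V$ is the normal affine cone over $Y$. The family $\{V_w\}$ is flat over $W$ near $(w_0,0)$. For $\nu\gg0$, its Kodaira--Spencer map at $w_0$ surjects onto $T^1_V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_vanish}\,(a), the complex \eqref{eq_koszul} at $w_0$ is a resolution of $\Gamma_*(\calO_Y)$. This proves the first assertion. By the same lemma, the terms of \eqref{eq_koszul} form modules that are flat over $W$ and commute with base change. A complex of such modules that is a resolution on one fiber has flat cokernel along that fiber. This proves the second assertion.

Let $V^\circ$ and $\widehat X^\circ$ be the punctured cones at $w_0$. Since $V$ has depth at least two, the restriction map $T^1_V\to\HH^1(V^\circ,\Theta_V)$ is injective \cite{Sc}. As $T^1_V$ has finite dimension, it suffices to show that each element of $\HH^1(V^\circ,\Theta_V)$ is a Kodaira--Spencer class of our family for some $\nu$. The normal bundle of $V^\circ$ in $\widehat X^\circ$ is the pullback of $\scrE$, so there is an exact sequence
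\begin{equation}\label{eq_KS}
\bigoplus_{j\in\ZZ}\HH^0\big(Y,\scrE(j)|_Y\big)\to\HH^1(V^\circ,\Theta_V)\to\HH^1\big(V^\circ,\Theta_{\widehat X}|_{V^\circ}\big).
\end{equation}
The Koszul resolution of $\calO_Y$ and Lemma~\ref{lem_vanish}\,(a) show that $\HH^0(X,\scrE(j))\to\HH^0(Y,\scrE(j)|_Y)$ is surjective. By part (c), only $j\ge0$ contributes. So the image of the first map in \eqref{eq_KS} is realized by varying $f$.

It remains to see that varying $\bt$ realizes the last group. Let
\[
0\to\calO_X\to\scrP\to\Theta_X\to0
\]
be the Atiyah extension of $\calO_X(1)$, so that the tangent bundle of $\widehat X^\circ$ is the pullback of $\scrP$. Lemma~\ref{lem_vanish} gives
\[
\HH^2\big(X,\scrP\otimes\scrE^\vee(j)\big)=\HH^3\big(X,\scrP\otimes\textstyle\bigwedge^2\scrE^\vee\otimes\calO(j)\big)=0\qquad\text{for all }j.
\]
Hence $\HH^1(\widehat X^\circ,\Theta)$ surjects onto the last group in \eqref{eq_KS}. The lemma also gives
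\[
\HH^1(\widehat X^\circ,\Theta)=\bigoplus_j\HH^1\big(X,\scrP(j)\big)=\HH^1(X,\scrP)\ \subseteq\ \HH^1(X,\Theta_X)=\bigoplus_{i=1}^4\HH^1(Z_{t_i},\Theta).
\]
By Proposition~\ref{prop_threefolds}\,(c), the tangent space of $T^4$ surjects onto the group on the right, and hence onto $\HH^1(\widehat X^\circ,\Theta)$.
\end{proof}

From now on, $\nu$ is as in the proposition. We replace $W$ by a Zariski neighborhood of $w_0$ over which the family is flat with normal fibers along $W\times\{0\}$.

These singularities have a simultaneous resolution. Let $\widetilde\AA$ be the blow-up of $\AA^N$ at the origin, with exceptional divisor $\PP=\PP^{N-1}$. The strict transform $\widetilde X$ of $\widehat X$ is the total space of $\calO_X(-1)$; let $\pi\colon\widetilde X\to X$ be the projection. Then $f$ is a section of $\pi^*\scrE$ that restricts to $f_0$ on the zero section. Its zero scheme $\widetilde V_w$ is therefore smooth near $\PP$, and meets $\PP$ transversally in $Y$. The map $\widetilde V_w\to V_w$ is projective, and is an isomorphism away from the origin. Since the family $\{\widetilde V_w\}$ is smooth over $W$ near $\PP$, the origin is the only singular point of each fiber in a small representative of the deformation.

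\section{The $\varepsilon$-multiplicity of the Jacobian module}\label{sect_epsilon}

In this section we prove Theorem~\ref{thm_A}. Fix $w\in W$ and set $r:=N-1$. We replace $V_w$ by the spectrum of its local ring $(\calO,\frakm)$ at the origin, write $V^\circ$ for the punctured spectrum, and write $\widetilde V$ for the resolution just described.

The vector fields on $\widetilde\AA$ that are tangent to $\PP$ form the sheaf $\bigoplus_i\calO(-\PP)\,\partial/\partial x_i$. By transversality, this sheaf surjects onto $\scrN_{\widetilde V/\widetilde\AA}$. Hence the vector bundle
\[
\scrQ:=\scrN_{\widetilde V/\widetilde\AA}(Y)
\]
on $\widetilde V$ is generated by the classes of the $\partial/\partial x_i$. It extends the normal bundle of $V^\circ$, and it restricts to $\scrN_{Y/\PP}(-1)$ on $Y$. Set
\[
\scrS_n:=\Sym^n\scrQ,\qquad\Gamma_n^k:=\HH^0\big(\widetilde V,\scrS_n(kY)\big),\qquad\Gamma_n:=\bigcup_k\Gamma_n^k=\HH^0(V^\circ,\scrS_n).
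\]
Taking leading terms along $Y$ gives inclusions
\begin{equation}\label{eq_leading}
\Gamma_n^k/\Gamma_n^{k-1}\ \subseteq\ \HH^0\big(Y,\,(\Sym^n\scrN_{Y/\PP})(-n-k)\big).
\end{equation}

\begin{lemma}\label{lem_formula}
One has $\dim\HH^i(\widetilde V,\scrS_n)=O(n^{r-1})$ for $i>0$, and
\[
\varepsilon(V_w)\ =\ \limsup_{n\to\infty}\ \frac{r!}{n^r}\,\dim\Gamma_n/\Gamma_n^0.
\]
\end{lemma}

\begin{proof}
On $V^\circ$, the Jacobian module $J\subset\calO^p$ is the normal bundle. Thus $J^n$ is the submodule of $\Gamma_n^0$ generated by the monomials of degree $n$ in the $\partial/\partial x_i$. As $\calO$ has depth at least two,
\[
\HH^0_\frakm\big(\Sym^n(\calO^p)/J^n\big)=\Gamma_n/J^n.
\]
The Rees algebra $\mathcal R:=\bigoplus_nJ^n$ is a domain of dimension $N$, so $\dim\mathcal R/\frakm\mathcal R\le r$. The generators of $\scrQ$ define a proper morphism $\PP(\scrQ)\to\operatorname{Proj}\mathcal R$ under which $\calO(1)$ pulls back to $\calO(1)$. Hence each $\bigoplus_n\HH^i(\widetilde V,\scrS_n)$ is a finitely generated $\mathcal R$-module. These modules for $i>0$, as well as $\bigoplus_n\Gamma_n^0/J^n$, are supported over $\frakm$. Their Hilbert functions are therefore $O(n^{r-1})$.
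\end{proof}

Set $\theta:=\tau/2-1$. The next two lemmas show that the bound $\theta n$ on pole orders holds for very general fibers, and fails substantially for special ones.

\begin{lemma}\label{lem_general}
Suppose that $t_1,\dots,t_4$ satisfy Proposition~\ref{prop_threefolds}\,{\rm(a)}. Then $\Gamma_n=\Gamma_n^{\lfloor\theta n\rfloor}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $a,j$ be integers with $j>a\tau$. By \eqref{eq_tau}, neither $aM-jH$ nor $(a-1)M-jH$ has a nonzero section on any $Z_{t_i}$. Since $X_i$ is a product of two such threefolds, the K\"unneth formula gives
\[
\HH^0\big(X_i,M_i^a(-j)\big)=\HH^1\big(X_i,M_i^{a-1}(-j)\big)=0.
\]
It follows that
\begin{equation}\label{eq_on_Y}
\HH^0\big(Y_i,\,M_i^a(-j)\big)=0\qquad\text{for }j>a\tau\text{ and }i=1,2.
\end{equation}

By \eqref{eq_leading}, it suffices to show that $(\Sym^n\scrN_{Y/\PP})(-m)$ has no nonzero sections for $m>\tau n/2$. There is an exact sequence
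\[
0\to\scrE|_Y\to\scrN_{Y/\PP}\to\scrN_{X/\PP}|_Y\to0.
\]
As $X$ is defined by quadrics, $\scrN_{X/\PP}$ is a subbundle of a sum of copies of $\calO(2)$. So $(\Sym^n\scrN_{Y/\PP})(-m)$ has a filtration whose quotients embed in sums of the line bundles
\[
M_1^a\otimes M_2^b\,(2c-m),\qquad a,b,c\ge0,\quad a+b+c=n.
\]
Since $\tau>4$, we have $m-2c>\tau(a+b)/2\ge\tau\min(a,b)$. By \eqref{eq_on_Y}, these line bundles have no nonzero sections on $Y=Y_1\times Y_2$.
\end{proof}

\begin{lemma}\label{lem_special}
Suppose that $t_1,\dots,t_4\in T'$. Then there is a constant $\gamma>0$ such that
\[
\dim\Gamma_n/\Gamma_n^{\lfloor\theta n\rfloor}\ \ge\ \gamma n^r\qquad\text{for all }n\gg0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq_tau}, the class $M-\tau H$ is big on each $Z_{t_i}$. As the big cone is open, there are integers $a>0$ and $j>a\tau$, and nonzero sections $s_i$ of $M_i^a(-j)$ on $X_i$ for $i=1,2$. We may assume that $s_i$ does not vanish identically on $Y_i$: replace each factor of $s_i$ equal to the equation of $Y_i$ by a general section of $M_i$.

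The bundle $\pi^*\scrE|_{\widetilde V}=\scrN_{\widetilde V/\widetilde X}$ is a subbundle of $\scrQ(-Y)$, and $\pi^*\calO(-1)|_{\widetilde V}=\calO(Y)$. Put $n_1:=2a$ and $k_1:=j-2a$. Since $M_1^a\otimes M_2^a$ is a direct summand of $\Sym^{n_1}\scrE$, the product $s_1s_2$ defines an element $s\in\Gamma_{n_1}^{k_1}$ with nonzero leading term. Note that $k_1>\theta n_1$.

Choose $\delta>0$ with $(1-\delta)k_1/n_1-2\delta>\theta$. For $n\gg0$, set $c:=\lfloor(1-\delta)n/n_1\rfloor$ and $n':=n-cn_1$, so that $n'\ge\delta n$. Let $i$ be an integer with $\delta n\le i\le2\delta n$. If $g$ is a form of degree $i$ in $x_1,\dots,x_N$ and of degree $n'$ in $\partial/\partial x_1,\dots,\partial/\partial x_N$, then
\[
s^cg\in\Gamma_n^{ck_1-i},\qquad\text{where}\quad ck_1-i>\theta n.
\]
The leading term of $s^cg$ is zero exactly when $g$ vanishes on the conormal variety
\[
\PP\big(\scrN_{Y/\PP}(-1)\big)\ \subset\ \PP^{N-1}\times\PP^{N-1},
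\]
which is irreducible of dimension $r-1$. Its bihomogeneous coordinate ring is a domain. So the piece of bidegree $(i,n')$ is at least as large as the piece of bidegree $(l,l)$ for $l=\lfloor\delta n\rfloor$, and that piece has dimension at least $\binom{l+r-1}{r-1}$. Distinct values of $i$ give distinct pole orders. Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
For integers $n,k,l\ge0$, set
\[
h_w(n,k,l):=\dim\HH^0\big(\widetilde V_w,\ \scrS_n(kY)/\scrS_n(-lY)\big).
\]
As $w$ varies, these sheaves form a flat family with projective support, so $h_w(n,k,l)$ is upper semicontinuous in $w$. Let $W_{\rm gen}$ be the set of $w$ at which all these functions attain their minima and Lemma~\ref{lem_general} applies. It contains the very general points, so it is Euclidean dense in $W$. Let $W_{\rm sp}$ be the preimage of $(T')^4$. It is also Euclidean dense, as $W\to T^4$ is open.

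Fix $w\in W$ and $w'\in W_{\rm gen}$. Since $-Y$ is ample on $\widetilde V_w$, the sheaf $\scrS_n(-lY)$ has no higher cohomology once $l$ is large relative to $n$. For such $l$,
\[
\dim\big(\Gamma_n^k/\Gamma_n^0\big)(w)=h_w(n,k,l)-h_w(n,0,l).
\]
Moreover, the higher cohomology of $\scrS_n/\scrS_n(-lY)$ then agrees with that of $\scrS_n$. By Lemma~\ref{lem_formula},
\[
h_w(n,0,l)=\chi\big(\scrS_n/\scrS_n(-lY)\big)+O(n^{r-1}),
\]
with an implied constant independent of $l$. The same statements hold at $w'$, and the Euler characteristic is constant on $W$. Taking $k=\lfloor\theta n\rfloor$, and using semicontinuity and Lemma~\ref{lem_general}, we obtain
\begin{equation}\label{eq_compare}
\dim\big(\Gamma_n^{\lfloor\theta n\rfloor}/\Gamma_n^0\big)(w)\ \ge\ \dim\big(\Gamma_n/\Gamma_n^0\big)(w')-O(n^{r-1}).
\end{equation}
Hence $\varepsilon(V_w)\ge\varepsilon(V_{w'})$. By symmetry, $\varepsilon$ takes a single value $\varepsilon_0$ on $W_{\rm gen}$. This value is finite, since for $0<k\le\theta n$ the spaces in \eqref{eq_leading} have dimension $O(n^{r-1})$. If $w\in W_{\rm sp}$, then \eqref{eq_compare} and Lemma~\ref{lem_special} give
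\[
\varepsilon(V_w)\ \ge\ \varepsilon_0+r!\,\gamma\ >\ \varepsilon_0.
\]

The miniversal base $\Def(V)$ exists by \cite{Gr}, and embeds in its tangent space $T^1_V$. By Proposition~\ref{prop_versal}, the composite of a classifying map $(W,w_0)\to\Def(V)$ with this embedding is a submersion. Thus $\Def(V)$ is smooth, and the classifying map is open. The $\varepsilon$-multiplicity depends only on the analytic germ in $\CC^N$. The images of $W_{\rm gen}$ and $W_{\rm sp}$ therefore give the two dense sets in the statement.
\end{proof}

\section{Restricted local volumes and nine points in $\PP^2$}\label{sect_restricted}

We now prove Theorem~\ref{thm_B}. This section is independent of the preceding three, and the notation is new.

Let $S$ be the blow-up of $\PP^2$ at the nine base points of a general pencil of cubics. It contains infinitely many $(-1)$-curves, namely the sections of its elliptic fibration. Set $X:=S^7$ and $d:=\dim X=14$. For distinct points $q,q'\in X$, let $Y_{(q,q')}$ be the blow-up of $X$ at $q$ and $q'$, with exceptional divisors $G$ and $G'$. On the total space $Y$ of this family, the line bundles
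\[
P^{\boxtimes7}-m(G+G'),\qquad P\in\Pic S,\quad m\in\ZZ,
\]
form a lattice $\Lambda$ of rank $11$. Restrict the family to a nonempty affine open subset $W$ of the complement of the diagonal in $X\times X$, over which some member of $\Lambda$ is relatively ample. Choose linearly independent, relatively very ample $L_1,\dots,L_{11}\in\Lambda$, and set $H:=\sum L_i$. After scaling, we may assume that the positive multiples of $H$ have no higher cohomology on the fibers. Then
\[
\mathcal X:=\Spec\bigoplus_{j\ge0}\HH^0(Y,jH)
\]
is a flat family of normal cones over $W$. Let $\Sigma$ be its vertex section.

Let $\pi\colon\widetilde{\mathcal X}\to Y$ be the total space of $-H$; it is a closed subscheme of $\mathcal X\times_WY$. Set
\[
\mathcal C:=\PP\big(\pi^*L_1\oplus\dots\oplus\pi^*L_{11}\big)\qquad\text{and}\qquad\scrL:=\calO_{\mathcal C}(1).
\]
Then $\mathcal C$ is projective over $\mathcal X$, and $\scrL$ is relatively very ample. Also, $\mathcal C$ is smooth over $W$ of relative dimension $r=25$. For $a\in\ZZ_{\ge0}^{11}$, write $L_a:=\sum a_iL_i$. The module $\mathcal A_n$ is the sum of the $\HH^0(Y,L_a+jH)$ over $|a|=n$ and $j\ge0$. Its sections over $\mathcal X\setminus\Sigma$ are given by the same sum over all $j\in\ZZ$. Therefore
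\begin{equation}\label{eq_H1}
\HH^1_\Sigma(\mathcal A_n)\ =\ \bigoplus_{|a|=n}\ \bigoplus_{j>0}\ \HH^0(Y,\,L_a-jH).
\end{equation}
The point of the construction is that a single summand can require more than $O(n^{25})$ generators at a special point of $W$.

\begin{proposition}\label{prop_generators}
Let $E\subset S$ be a $(-1)$-curve. Let $w=(q,q')\in W$ be a point with $q,q'\in E^7$ and $q_i\ne q_i'$ for $1\le i\le7$. Then there is $L\in\Lambda$ such that, for all $m\ge1$,
\[
\dim_\CC\big(\HH^0(Y,mL)\otimes_{\calO_W}\kappa(w)\big)\ \ge\ \binom{m+d-1}{d-1}^2-\binom{2m+d-1}{d-1}.
\]
\end{proposition}

\begin{proof}
Let $S\to S'$ contract $E$, and let $\sigma\colon X\to X':=(S')^7$ be the induced map. It sends $E^7$ to a smooth point $o$. Let $P$ be twice a very ample line bundle on $S'$, and set
\[
P':=P^{\boxtimes7},\qquad L:=\sigma^*P'-G-G'.
\]
Work over $R:=\calO_{W,w}$. Let $I$ and $I'$ be the ideal sheaves of the sections $\sigma(q)$ and $\sigma(q')$ of $X'\times\Spec R$, and trivialize $P'$ near $o$. We claim that there is an exact sequence of $R$-modules
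\begin{equation}\label{eq_syzygy}
0\to\HH^0(Y,mL)\otimes R\to\HH^0(X',mP')\otimes_\CC R\to\calO/I^m\oplus\calO/I'^m\to Q\to0,
\end{equation}
where $Q:=\calO/(I^m+I'^m)$.

Indeed, $\HH^0(X,m\sigma^*P')=\HH^0(X',mP')$. Vanishing to order $m$ along a section can be tested at the generic point of $W$, and there $\sigma$ is an isomorphism near both sections. This identifies the kernel. To identify the cokernel, we must show that $\HH^0(X',mP')\otimes R$ surjects onto the finite $R$-module $\calO/(I^m\cap I'^m)$. The fiber of this module at $w$ is a quotient of $\calO_{X',o}/\frakn^{2m}$, where $\frakn$ is the maximal ideal at $o$. As $mP'$ is $2m$ times a very ample line bundle, its sections surject onto that ring. Nakayama's lemma now proves the claim.

The two middle terms of \eqref{eq_syzygy} are free over $R$. Hence $\Tor_2^R(Q,\CC)$ injects into $\HH^0(Y,mL)\otimes\kappa(w)$, and it remains to bound this Tor from below.

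In each of the seven factors, choose coordinates in which $S\to S'$ is $(y,z)\mapsto(y,yz)$ near both $q_i$ and $q_i'$. The difference of the two sections is then $(y-y',\,yz-y'z')$. At $w$ we have $y=y'=0$ and $z\ne z'$, so this map is a submersion. Thus the sections $\sigma(q)$ and $\sigma(q')$ meet transversally. It follows that $\calO/I^m$ and $\calO/I'^m$ are Tor-independent over $X'\times\Spec R$. They are also flat over $R$. Derived base change to the closed point gives
\[
\Tor_2^R(Q,\CC)\ \cong\ \Tor_2^{\calO_{X',o}}\big(\calO_{X',o}/\frakn^m,\ \calO_{X',o}/\frakn^m\big)\ \cong\ \ker\big(\frakn^m\otimes\frakn^m\to\frakn^{2m}\big).
\]
The length of this kernel is at least the minimal number of generators of $\frakn^m\otimes\frakn^m$ minus that of $\frakn^{2m}$. This is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
At a very general point $w$, all of the countably many modules $\HH^0(Y,L_a-jH)$ are free, so their fiber dimensions equal their ranks. A nonzero summand of \eqref{eq_H1} has $j=O(n)$ and rank $O(n^{14})$, and there are $O(n^{11})$ such summands. Since $r=25$, this proves (a).

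Now let $w$ and $L$ be as in Proposition~\ref{prop_generators}. Write $cL=\sum b_iL_i$, with integers $c>0$ and $b_i$. Choose an integer $j>\max_i|b_i|$, and set $a_i:=b_i+j$. Then $cL=L_a-jH$. So for each $k\ge1$, the module $\HH^0(Y,kcL)$ is a summand of \eqref{eq_H1} for $n=k|a|$. By the proposition, its fiber dimension at $w$ grows at least like a positive multiple of $k^{2d-2}=k^{26}$. Hence $\vol_w(\scrL)=\infty$.

Finally, we check that these points $w$ are Zariski dense. The conditions $w\in W$ and $q_i\ne q_i'$ define a dense open subset of $X\times X=S^{14}$, so it suffices to show that $\bigcup_EE^{14}$ is dense in $S^{14}$. If it were not, a nonzero section of $P^{\boxtimes14}$ would vanish on it, for some ample $P\in\Pic S$. There are only finitely many $(-1)$-curves of bounded degree, so we may choose $E$ with $P\cdot E>P^2$. Then $\HH^0(S,P)\to\HH^0(E,P|_E)$ is injective, and so is its fourteenth tensor power. This is a contradiction, and (b) follows.
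\end{proof}

\end{document}
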